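\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Topological Thermodynamics of Black Strings: Degenerate Winding Numbers and a Sharp Threshold for Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\phi$-mapping and residue methods for black hole winding numbers are known to agree when $M''S'-S''M'\neq0$. We remove this condition by replacing the sign of a residue with the signature of a matrix of residues. We then address the suggestion that all AdS black strings have topological number $W=+1$, whatever their charge. We consider Einstein gravity in any dimension $D\geq4$, coupled to any number of vectors and neutral scalars whose potential satisfies a strict positive energy condition. No exact solution is needed, since $W$ is computed as a degree of the field equations. If the negative of the potential grows at most like $e^{\delta|\chi|}$ with $\delta^2<2/(D-2)$, then $W=+1$ for all temperatures, charges and angular momenta, and for all gauge couplings of at most exponential growth. In particular, a black string exists for each such set of data. The threshold is sharp. For every asymptotically exponential one-scalar potential in our class with $\delta^2>2/(D-2)$, there are gauge couplings for which neutral strings have $W=+1$ and charged strings have $W=0$. At the threshold the same failure occurs at low temperature.
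\end{abstract}
\maketitle

\section{Introduction}

Gravitational wave detections and horizon-scale images have made black holes objects of precise measurement \cite{LIGO,EHT}. They also raise the theoretical question of which properties of a horizon depend on the matter around it and which do not. Black strings in anti--de Sitter (AdS) space \cite{Lemos,LemosZanchin} are a good setting for this question. Their symmetry reduces the field equations to ordinary differential equations, even when these cannot be solved explicitly.

Wei, Liu and Mann \cite{WLM} proposed a quantity that should be insensitive to such details. They start from the off-shell free energy \cite{York}
\begin{equation}
\mathcal F=M-\frac{S}{\tau},
\end{equation}
whose stationary points are the black holes of temperature $1/\tau$. Duan's $\phi$-mapping theory \cite{Duan} gives each stationary point a winding number, and their sum $W$ classifies the family; see \cite{WLM2,Review} for later developments. Fang, Jiang and Zhang \cite{FJZ} obtained the same numbers from residues at simple poles.

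Silva, Alencar, Muniz, Nilton and Landim \cite{Silva} proved that the two methods agree when $M''S'-S''M'\neq0$, and recent applications keep this restriction \cite{Yin}. They also found $W=+1$ for the neutral and charged static strings of four-dimensional Einstein--Maxwell theory. They suggested that this insensitivity to charge is universal for cylindrical AdS black holes, and asked about rotation and higher dimensions.

Other work on this question that we know of treats explicit solutions. In massive gravity, charge does change the class of a black string \cite{Chen}. For Liouville-type dilatonic black holes with flat horizons, both $W=0$ and $W=+1$ occur \cite{Hazarika}, and some exact dilatonic AdS branes are thermally unstable \cite{Hendi}. In holography, G\"ursoy, Kiritsis, Mazzanti and Nitti \cite{GKMN} showed that neutral branes with a scalar source have a minimum temperature when the potential is confining. The infrared scaling solutions at finite charge were classified in \cite{CGKKM}. The exponent that appears below is the confinement exponent of those papers.

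In this work we first make the equivalence of the two methods unconditional, using a classical theorem of Hermite and Hurwitz. Our main result concerns black strings in Einstein--Maxwell--scalar theories in $D=n+2\geq4$ dimensions, with scalar potential $-U$ and $U\leq Ce^{\delta|\chi|}$. Under the hypotheses of Sec.~\ref{theories} we prove the following.
\begin{itemize}
\item[(a)] Neutral strings have $W=+1$ for every angular momentum.
\item[(b)] If $\delta^2<2/n$, charged strings also have $W=+1$, for all charges, angular momenta and gauge couplings.
\item[(c)] For every asymptotically exponential one-scalar potential with $\delta^2\geq2/n$, there are gauge couplings for which (b) fails.
\end{itemize}
These statements count all strings of the theory that are homogeneous and isotropic in their rest frame, including hairy ones that are not known explicitly.

Section II recalls the two methods. Section III proves their equivalence and applies it to two degenerate examples. Section IV proves (a)--(c), and Section V contains our conclusions.

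\section{Topological black holes: winding numbers and residues}

Fix all charges. Let $M(r_h)$ and $S(r_h)$ be real analytic, with $S'>0$ and with a nonconstant temperature $T=M'/S'>0$. Put $\beta=1/T$. The vector field of \cite{WLM} is
\begin{equation}
\vec\phi=\left(\frac{\partial\mathcal F}{\partial r_h},\,-\cot\Theta\csc\Theta\right),\qquad
\frac{\partial\mathcal F}{\partial r_h}=\frac{M'}{\tau}\,(\tau-\beta),
\end{equation}
with $0<\Theta<\pi$. Its zeros are the points $(r_i,\pi/2)$ with $\beta(r_i)=\tau$.

Surround one zero by a small rectangle. The field points upward on the part of the contour with $\Theta>\pi/2$ and downward on the part with $\Theta<\pi/2$. Its winding number is therefore fixed by the two points with $\Theta=\pi/2$:
\begin{equation}\label{w}
w_i=\tfrac12\Big[\sgn(\tau-\beta)\big|_{r_i+0}-\sgn(\tau-\beta)\big|_{r_i-0}\Big].
\end{equation}
This holds at a zero of any order. At a simple zero it reduces to $\sgn\mathcal F''$.

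The residue method \cite{FJZ} uses instead the function
\begin{equation}
\mathcal R(z)=\frac{1}{\tau-\beta(z)}
\end{equation}
and assigns to $r_i$ the sign of $\Res_{r_i}\mathcal R$. Since $M''S'-S''M'=T'S'^2$, the condition of \cite{Silva} says that this pole is simple.

\section{The equivalence of the two methods at zeros of any order}

At a multiple pole, the residue alone does not determine $w_i$, and we must also use the residues of $z^j\mathcal R$. The argument is that of Hermite and Hurwitz for the Cauchy index \cite{Gantmacher}, and is the one-variable case of the signature formula of \cite{EL}.

Let $\mathcal D$ be a bounded domain with piecewise smooth boundary, symmetric under complex conjugation, whose real points lie in the physical range of $r_h$. Suppose that $\mathcal R$ is meromorphic near $\overline{\mathcal D}$ and has no pole on $\partial\mathcal D$. Let $m$ be the number of poles in $\mathcal D$, counted with multiplicity, and define the real symmetric matrix
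\begin{equation}\label{K}
K_{jl}=\frac{1}{2\pi i}\oint_{\partial\mathcal D}z^{j+l}\,\mathcal R(z)\,dz,\qquad 0\leq j,l<m .
\end{equation}
It represents the quadratic form $f\mapsto\sum\Res(f^2\mathcal R)$ on real polynomials of degree less than $m$. At a pole of order $m_i$, only the first $m_i$ Taylor coefficients of $f$ contribute. By Hermite interpolation these coefficients are independent coordinates, subject only to complex conjugation. The form thus splits into one block for each real pole and one for each conjugate pair.

The block of a conjugate pair changes sign when the Taylor coefficients at the upper pole are multiplied by $i$. Its signature is therefore zero.

At a real pole write $\mathcal R=\sum_{j\leq m_i}c_j(z-r_i)^{-j}$. In the basis $(z-r_i)^j$ the block has entries $c_{j+l+1}$. These vanish below the antidiagonal and equal $c_{m_i}\neq0$ on it. Scaling the remaining entries to zero leaves the determinant unchanged, and hence also the signature. The signature is thus $\sgn c_{m_i}$ for odd $m_i$ and $0$ for even $m_i$. Since $\tau-\beta\simeq(r_h-r_i)^{m_i}/c_{m_i}$, this is exactly the value (\ref{w}). We conclude that
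\begin{equation}\label{sig}
\sum_{r_i\in\mathcal D}w_i=\sig K,
\end{equation}
where $\sig K$ is the number of positive eigenvalues minus the number of negative ones. No condition on $M''S'-S''M'$ is needed, and the contour may enclose complex poles. For one simple pole, (\ref{sig}) is the equivalence of \cite{Silva}.

\subsection{Applications to Reissner--Nordstr\"om and Reissner--Nordstr\"om--AdS black holes}

For the Reissner--Nordstr\"om black hole, $\beta=4\pi r_h^3/(r_h^2-Q^2)$. At $\tau=6\sqrt3\pi|Q|$, with $z=\sqrt3|Q|(1+x)$,
\begin{equation}
\tau\mathcal R=-\frac{2}{3x^2}-\frac{14}{9x}+O(1).
\end{equation}
The negative residue gives the value $-1$ found in \cite{Silva}. The $2\times2$ matrix $K$, however, has negative determinant. Equation (\ref{sig}) gives $w=0$, in agreement with the $\phi$-mapping.

At the critical point of the Reissner--Nordstr\"om--AdS black hole the AdS radius is $6|Q|$. With $z=\sqrt6|Q|(1+x)$,
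\begin{equation}
\tau\mathcal R=1+\frac{8(1+x)^3}{x^3(4+3x)}=\frac{2}{x^3}+O(x^{-2}),
\end{equation}
so $w=+1$. Here it is the rule $w=\sgn\mathcal F''$ that fails, since it gives $0$. Equation (\ref{sig}) corrects both rules.

\section{Topological black strings}

We now turn to black strings. Throughout, $D=n+2$ with $n\geq2$, and $\nu=n+1$. We set $16\pi G$ and the AdS radius equal to one. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the theory and on any bounds being assumed. We write $f\asymp g$ for $cg\leq f\leq Cg$.

\subsection{The theories and their solutions}\label{theories}

The action is
\begin{equation}\label{action}
\mathcal S=\int d^Dx\sqrt{-g}\left[R-\tfrac12|\partial\chi|^2+U(\chi)-\tfrac14Z_{IJ}(\chi)F^I_{\mu\rho}F^{J\mu\rho}\right].
\end{equation}
Here $\chi\in\mathbb R^k$, the functions $U$ and $Z$ are smooth, $Z$ is positive definite, and $U(0)=n\nu$. For a positive function $Y(\chi)$ put
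\begin{equation}
\PP[Y]=n\nu Y-\frac{n^2|\nabla Y|^2}{2Y}.
\end{equation}
This is minus the potential generated by the superpotential $\sqrt Y$. We call the theory \emph{admissible with rate $\delta>0$} if the following two conditions hold.
\begin{itemize}
\item[(A)] $U\leq Ce^{\delta|\chi|}$ with $\alpha\equiv n\delta^2/2<\nu$, and $\|Z^{-1}\|\leq Ce^{\gamma|\chi|}$ for some $\gamma$.
\item[(B)] There is a smooth $Y>0$ with $Y(0)=1$ and $\nabla Y(0)=0$ such that
\[
\PP[Y]-U\geq c\,\min(1,|\chi|^2)\max(1,U).
\]
\end{itemize}
The inequality $\alpha<\nu$ is Gubser's bound \cite{Gubser}. Condition (B) is a strict form of the positive energy condition of Boucher and Townsend \cite{Boucher,Townsend}.

Condition (B) implies $\nabla U(0)=0$. Let $\mathfrak m=-\nabla^2U(0)$ be the mass matrix and $\Gamma=n\nabla^2Y(0)$. At second order (B) gives $\mathfrak m>\Gamma^2-\nu\Gamma\geq-\nu^2/4$, so all masses lie strictly above the Breitenlohner--Freedman bound \cite{BF}. For each eigenvalue $m^2$ of $\mathfrak m$ let $\Delta_\pm=\nu/2\pm\sqrt{\nu^2/4+m^2}$. We fix a number $a$ such that
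\begin{equation}\label{a}
\nu/2<a<\nu,\qquad a<\Delta_+\ \text{ for every eigenvalue}.
\end{equation}

A useful comparison function is $Y_\delta=1+\sigma$, where $\sigma=\sinh^2(\delta|\chi|/2)$. It satisfies
\begin{equation}\label{Ydelta}
\PP[Y_\delta]=n\nu+n(\nu-\alpha)\sigma .
\end{equation}
Hence (B) holds whenever $U\leq n\nu+u_0\sigma$ for some $0\leq u_0<n(\nu-\alpha)$. This covers massless and massive scalars, as well as a range of tachyonic ones.

We shall use (B) in a more convenient form. The functional $\PP$ is concave in $Y$, and $U-n\nu\leq C\min(1,|\chi|^2)\max(1,U)$. Replace $Y$ by $(1-\theta)Y+\theta Y_\delta$ with $\theta$ small. By (\ref{Ydelta}) and (A),
\begin{equation}\label{B2}
\PP[Y]-U\geq c\sigma,\qquad U-n\nu\leq C\sigma .
\end{equation}

In its rest frame a black string has the metric
\begin{equation}
ds^2=r^2\left(-N^2g\,dt^2+d\vec z^{\,2}\right)+\frac{dr^2}{r^2g},
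\end{equation}
where $\vec z$ has $n$ components and $N$, $g$, $\chi$ depend on $r$. The radial electric fields are $Z^{-1}q\,r^{-n}$, with constant charge densities $q_I$. Let a dot denote the derivative with respect to $u=\ln(r/r_h)$, and put
\begin{equation}
p=\dot\chi,\qquad B=Nr^\nu g,\qquad E=\frac{q\cdot Z^{-1}q}{2r^{2n}},\qquad \U=U-E .
\end{equation}
The independent field equations are
\begin{equation}\label{eom}
\dot N=\frac{|p|^2}{2n}N,\qquad \dot B=\frac1nNr^\nu\U,\qquad (Bp)\dot{}=-Nr^\nu\nabla\U .
\end{equation}
We require a regular horizon with $B(r_h)=0$ and $\U_h>0$, and $B>0$ outside it. At infinity we require $N\to1$ and $\chi,p=O(r^{-a})$. This is the standard AdS boundary condition with no scalar source.

Since $2a>\nu$ and $2n>\nu$, we have $N=1+o(r^{-\nu})$ and $B=r^\nu-\varepsilon/n+o(1)$. The constant $\varepsilon$ is the energy density. The temperature, entropy density and enthalpy density are
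\begin{equation}\label{T0}
T_0=\frac{N_hr_h\U_h}{4\pi n},\qquad s=4\pi r_h^n,\qquad H=\frac{\nu}{n}\varepsilon .
\end{equation}

A rotating string is obtained by a boost of rapidity $\eta$ along $z^1$, followed by the identification $z^1\sim z^1+2\pi$ \cite{LemosZanchin,Awad}. Per unit boundary volume,
\begin{equation}\label{boost}
M=\varepsilon+H\sinh^2\eta,\quad J=H\sinh\eta\cosh\eta,\quad S=s\cosh\eta,\quad Q=q\cosh\eta,\quad T=\frac{T_0}{\cosh\eta}.
\end{equation}
We work at fixed $Q$ and $J$.

Two identities follow from (\ref{eom}). First,
\begin{equation}\label{noether}
\frac{r^\nu}{N}(N^2g)\dot{}=\dot B+B\left(\frac{|p|^2}{2n}-\nu\right),\qquad
\frac{d}{du}\left[\frac{r^\nu}{N}(N^2g)\dot{}\,\right]=2Nr^\nu E .
\end{equation}
The bracket equals $T_0s$ at the horizon and $H$ at infinity. This gives the planar Smarr relation \cite{LLP},
\begin{equation}\label{smarr}
H=T_0s+2\int_0^\infty Nr^\nu E\,du .
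\end{equation}
Second, let $Y>0$ be any smooth function with $Y(0)=1$ and $\nabla Y(0)=0$. Differentiating $n(Nr^\nu Y-B)$ and completing the square, we find
\begin{equation}\label{mass}
\varepsilon=nN_hr_h^\nu Y_h+\int_0^\infty Nr^\nu\left[\PP[Y]-U+E+\frac{|Yp+n\nabla Y|^2}{2Y}\right]du .
\end{equation}

\subsection{The topological number of a hairy string}\label{degree}

In the presence of scalars there may be several strings with the same entropy, so that $M$ is not a function of $S$. We therefore define $W$ directly from the field equations, and show below that this reproduces the definition of \cite{WLM}. Counting Einstein metrics by a degree is an idea of Anderson \cite{Anderson}.

Let $X$ be the Banach space of continuous functions $p:[0,\infty)\to\mathbb R^k$ with finite norm $\sup e^{au}|p|$. The unknown is $\xi=(p,\eta,\ln S)\in X\times\mathbb R^2$. For any $\xi$, define $r_h$ and $q$ by (\ref{T0}) and (\ref{boost}), and set
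\begin{equation}
\chi=-\int_u^\infty p,\qquad N=\exp\left(-\int_u^\infty\frac{|p|^2}{2n}\right),\qquad B=\frac1n\int_0^uNr^\nu\U .
\end{equation}
Define $T_0$ by (\ref{T0}) and $H$ by (\ref{smarr}). Let $\mathcal O$ be the open set on which
\begin{equation}\label{Blow}
B\geq c\,e^{\nu u}\min(u,1)
\end{equation}
holds for some $c>0$. On $\mathcal O$ the scalar equation reads $\Phi=0$, where
\begin{equation}
\Phi=p+\frac1B\int_0^uNr^\nu\nabla\U=\mathcal Lp+\mathcal N,\qquad
\mathcal Lp=p-\mathfrak mI,\qquad I=\int_0^ue^{-\nu(u-u')}\chi(u')\,du' .
\end{equation}

The linear operator $\mathcal L$ is invertible on $X$. Indeed $p=\ddot I+\nu\dot I$, so $\mathcal Lp=f$ is the constant-coefficient problem
\[
\ddot I+\nu\dot I-\mathfrak mI=f,\qquad I(0)=0,\qquad I,\dot I=O(e^{-au}).
\]
Its homogeneous solutions are $e^{-\Delta_\pm u}$. Since $\Delta_-<a<\Delta_+$, variation of constants gives a unique solution.

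The remainder $\mathcal N$ is compact. Suppose that $\eta$ and $\ln S$ are bounded, that (\ref{Blow}) holds with a fixed $c$, and that $|p|\leq Ce^{-\nu u/2}$. Then $N-1$, $\U-n\nu$ and $\nabla\U+\mathfrak m\chi$ are all $O(e^{-\nu u})$. Consequently
\[
B=r^\nu+O(1+u),\qquad \int_0^uNr^\nu\nabla\U=-r^\nu\mathfrak mI+O(u),
\]
and so
\begin{equation}\label{rem}
|\mathcal N|\leq C(1+u)e^{-\nu u}.
\end{equation}
Moreover, $\mathcal N$ is uniformly Lipschitz on bounded intervals. Near $u=0$ this holds because $B^{-1}\int_0^uNr^\nu\nabla\U$ is a ratio of two averages over $[0,u]$ of Lipschitz functions, with denominator bounded below. Since $a<\nu$, the Arzel\`a--Ascoli theorem shows that $\mathcal N$ ranges over a relatively compact subset of $X$.

The map
\begin{equation}\label{Psi}
\Psi(\xi)=\left(p+\mathcal L^{-1}\mathcal N,\ \ H\sinh\eta\cosh\eta-J,\ \ \frac{T_0}{\cosh\eta}-\frac1\tau\right)
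\end{equation}
is thus a compact perturbation of the identity on every bounded set where (\ref{Blow}) holds uniformly. Its zeros are precisely the strings with data $(1/\tau,Q,J)$. Their smoothness at the horizon follows by iterating the averaged form of $\Phi=0$.

When the set of zeros is compact, we define $W$ as the Leray--Schauder degree of $\Psi$ on a small neighborhood of that set. We use the standard properties of this degree \cite{LS,Deimling}. It is additive, it vanishes if there are no zeros, and it is constant along compact homotopies whose zeros remain in a compact subset of the domain. At a zero with invertible derivative the local index is $\pm1$, and it is $+1$ if the derivative has no negative eigenvalue.

To compare with \cite{WLM}, suppose that the derivative $\mathcal A$ of the first two components of $\Psi$ with respect to $(p,\eta)$ is invertible. This means that there is no zero mode at fixed $S$, $Q$ and $J$. Nearby strings then form a curve parametrized by $S$. The scalars decay too fast to contribute to the first law \cite{IW}, so $\partial\mathcal F/\partial S=T-1/\tau$ along the curve. If $v$ denotes the deviation of $(p,\eta)$ from the curve, $\Psi$ is locally homotopic to $(\mathcal Av,\,T(S)-1/\tau)$. The local index of an isolated zero is therefore
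\begin{equation}\label{index}
\varsigma\,w_i ,
\end{equation}
where $w_i$ is the winding number (\ref{w}) and $\varsigma=\pm1$ is the index of $\mathcal A$.

The sign $\varsigma$ can change only at a zero mode. If all the strings lie on a single such curve, as in \cite{Silva}, then $W=\varsigma\sum_iw_i$, and we shall see that this equals $\sum_iw_i$ in all our results. If the family folds or bifurcates, $W$ remains defined and counts every branch.

\subsection{Bounds on the mass and temperature}

The estimates of this subsection hold for every string of an admissible theory. Equations (\ref{mass}) and (\ref{B2}) give $\varepsilon>0$ and $\int Nr^\nu\sigma\,du\leq C\varepsilon$. Now use (\ref{mass}) with $Y=1$, together with the second inequality in (\ref{B2}):
\begin{equation}\label{kin}
nN_hr_h^\nu+\tfrac12\int_0^\infty Nr^\nu|p|^2du\leq C\varepsilon .
\end{equation}
Because $N|p|^2=2n\dot N$, this implies $r_h^\nu\leq C\varepsilon$ and $r^\nu(1-N)\leq C\varepsilon$. We can therefore fix a constant $C_1$ such that the length
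\begin{equation}
\ell=C_1\varepsilon^{1/\nu}
\end{equation}
satisfies $\ell\geq r_h$, and $N\geq1/2$ for $r\geq\ell$. By (\ref{kin}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
|\chi|\leq C(\ell/r)^{\nu/2}\qquad(r\geq\ell).
\end{equation}

For $r\leq\ell$ the scalars can be large, but only at the cost of a small $N$. For every $b\geq0$ we have $b|p|-|p|^2/2n\leq nb^2/2$. Integrating inward from $\ell$ gives
\begin{equation}\label{key}
Ne^{b|\chi|}\leq C_b\,(\ell/r)^{nb^2/2}\qquad(r_h\leq r\leq\ell).
\end{equation}
Taking $b=\delta$ and using $\U_h\leq U_h$, we obtain
\begin{equation}\label{Tup}
T_0\leq C\,r_h\,(\ell/r_h)^{\alpha}.
\end{equation}

Next we bound $\ell$. Choose $r_0\in[r_h,\ell]$ and split the integral in (\ref{smarr}) at $r_0$. Since $B(r_0)\geq0$, the inner part of $\int Nr^\nu E$ is at most the inner part of $\int Nr^\nu U$. By (\ref{key}) and $\alpha<\nu$, the latter is at most $C\ell^\alpha r_0^{\nu-\alpha}$. By (\ref{Tup}), the same bound holds for $T_0s$. For the outer part we use (\ref{tail}) and (\ref{key}) with $b=\gamma$. The result is
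\begin{equation}\label{split}
\ell^\nu\leq C\ell^\alpha r_0^{\nu-\alpha}+C|q|^2(\ell/r_0)^{n\gamma^2/2}r_0^{1-n}.
\end{equation}
Fix $\theta\in(0,1)$ so small that the first term is at most $\ell^\nu/2$ when $r_0=\theta\ell$. Either $r_h>\theta\ell$, or this choice of $r_0$ is allowed and gives $\ell^{2n}\leq C|q|^2$. With $\varrho=|q|^{1/n}$, we have shown that
\begin{equation}\label{ell}
r_h\leq\ell\leq C\max(r_h,\varrho).
\end{equation}

Finally, suppose that $r_h/\varrho$ exceeds a large constant. Then $\ell\asymp r_h$. The estimate of the outer part, with $r_0=r_h$, bounds the whole integral in (\ref{smarr}) by $C(\varrho/r_h)^{2n}r_h^\nu$. This is small compared with $H\geq cr_h^\nu$, so $T_0\geq cr_h$. Together with (\ref{ell}), this gives for every string
\begin{equation}\label{ellT}
\ell\leq C\max(T_0,\varrho).
\end{equation}

We now derive a compactness criterion. Consider a set of strings on which
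\begin{equation}\label{crit}
|\eta|,\quad|q|,\quad\ell,\quad1/T_0,\quad1/r_h\qquad\text{are bounded}.
\end{equation}
Equation (\ref{T0}) gives $N_he^{\delta|\chi_h|}\geq c$, while (\ref{key}) gives $N_he^{(\delta+1)|\chi_h|}\leq C$. Hence $\chi_h$ is bounded and $N_h\geq c$. It follows that $\int|p|^2du=-2n\ln N_h$ is bounded. So $\chi$ is bounded on $[r_h,\ell]$, and (\ref{tail}) gives $|\chi|\leq Ce^{-\nu u/2}$ everywhere.

By (\ref{noether}), $(N^2g)\dot{}\geq T_0sNr^{-\nu}$, and so (\ref{Blow}) holds with a uniform constant. The equation $\Phi=0$ then gives $|p|\leq Ce^{-\nu u/2}$. These are the assumptions under which $\mathcal N$ was shown to be compact, and $p=-\mathcal L^{-1}\mathcal N$. Therefore \emph{every set of strings satisfying (\ref{crit}) is relatively compact in $\mathcal O$.}

\subsection{Neutral and charged strings with $W=+1$}

Assume that $Q=0$ or that $\alpha<1$. Let $Q$ and $J$ be bounded, and let $T$ lie in a compact subset of $(0,\infty)$. We verify (\ref{crit}).

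In both cases (\ref{Tup}) and (\ref{ell}) give $T_0\leq C\ell$. Since $T_0\geq T$,
\begin{equation}
|J|=H|\sinh\eta|\cosh\eta\geq c\,T^\nu|\sinh\eta| .
\end{equation}
Thus $\eta$ is bounded, and $T_0$ is bounded above and below. As $|q|\leq|Q|$, equation (\ref{ellT}) bounds $\ell$. If $\alpha<1$, then $r_h^{1-\alpha}\geq cT_0\ell^{-\alpha}$ by (\ref{Tup}). If $Q=0$, then $\ell\asymp r_h$ and $r_h\geq cT_0$. In either case $r_h$ is bounded below. The set of strings is therefore compact, and $W$ is defined.

To compute it, deform the problem for $0\leq\kappa\leq1$ according to
\begin{equation}
U_\kappa=\kappa U+(1-\kappa)n\nu,\qquad Y_\kappa=\kappa Y+(1-\kappa)Y_\delta,\qquad Q_\kappa=\kappa Q,\qquad J_\kappa=\kappa J .
\end{equation}
By the concavity of $\PP$, conditions (A) and (\ref{B2}) hold uniformly in $\kappa$, and so do all our estimates. The mass matrix becomes $\kappa\mathfrak m$. Each $\Delta_+$ stays between its original value and $\nu$, so (\ref{a}) remains true and $\mathcal L$ stays invertible. Hence $W$ does not depend on $\kappa$.

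At $\kappa=0$ we have $\mathcal L=1$ and $\Phi=p$. The only zero is $p=0$, $\eta=0$, $r_h=4\pi/(\nu\tau)$, which is the neutral string of Lemos \cite{Lemos} in $D$ dimensions. There the derivative of $\Psi$ is $\operatorname{diag}(1,H,T/n)$, which has index $+1$. We have proved (a) and (b):

\medskip
\noindent\emph{In an admissible theory with rate $\delta$, suppose that $Q=0$ or that $\delta^2<2/n$. Then}
\begin{equation}\label{main}
W=+1\qquad\text{\emph{for all $\tau>0$ and all $J$.}}
\end{equation}
\emph{In particular, a black string with the given $Q$ and $J$ exists at every positive temperature.}
\medskip

Suppose that the strings form a single curve as in Sec.~\ref{degree}. By compactness, $T$ tends to $0$ or to $\infty$ at each end of the curve. The two limits differ because $W\neq0$. Since $T\leq C\max(r_h,\varrho)$, the limit $T\to\infty$ occurs at large $S$. Thus $\sum_iw_i=+1$, and the family has the endpoint behavior of the class $W^{1+}$ of \cite{WLM2}.

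With no scalars, (\ref{main}) extends the result of \cite{Silva} to rotating strings in all dimensions $D\geq4$.

\subsection{Steep potentials: charge changes the class}

Consider now an admissible theory with one scalar, one vector and $U>0$. Put $\lambda=U'/U$. We call $U$ \emph{asymptotically exponential with rate $\delta$} if
\begin{equation}\label{asym}
\lambda=\pm\delta_\pm+O(e^{-c|\chi|})\quad\text{as }\chi\to\pm\infty,\qquad 0\leq\delta_-\leq\delta_+=\delta .
\end{equation}
The ordering $\delta_-\leq\delta_+$ can be arranged by $\chi\to-\chi$. Let $\lambda_*=\sup|\lambda|$. We take $Z=e^{\gamma\chi}$, with $\gamma$ so large that
\begin{equation}\label{gamma}
\gamma>\lambda_*,\qquad\gamma\delta>2,\qquad y_*\equiv\frac1\gamma\left(\lambda_*+\frac{2}{\gamma-\lambda_*}\right)\leq\frac12 .
\end{equation}
We shall determine the temperature of every charged string up to a constant factor.

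Let $q\neq0$, and put
\[
\psi=-p,\qquad y=E/U,\qquad \omega=Nr^\nu U,\qquad \Omega=\int_0^u\omega .
\]
A bar denotes the average $\bar f=\Omega^{-1}\int_0^uf\omega$, with $\bar f(0)=f(0)$. Then $nB=\Omega(1-\bar y)$, so $\bar y<1$. The field equations give
\begin{equation}\label{psi}
\psi=n\,\frac{\bar\lambda+\gamma\bar y}{1-\bar y},\qquad\frac{\dot y}{y}=(\gamma+\lambda)\psi-2n .
\end{equation}

We first show that the electric term cannot cancel the potential. Wherever $\bar y>y_*$, equation (\ref{psi}) gives $\psi>2n/(\gamma-\lambda_*)$ and hence $\dot y>0$. Suppose that $\bar y$ exceeds $y_*$ somewhere. Since $\bar y\to0$ at infinity, it attains its maximum at some $u_1\geq0$. At that point $y=\bar y$, either because $u_1=0$ or because $\dot{\bar y}=\omega(y-\bar y)/\Omega$ vanishes. But $\dot y(u_1)>0$, so $\bar y$ takes larger values just beyond $u_1$. This is a contradiction. Therefore
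\begin{equation}\label{half}
\bar y\leq\tfrac12,\qquad|\psi|\leq C,\qquad \U_h\asymp U_h .
\end{equation}

Next we bound $y$ itself. By (\ref{asym}), $U(\chi')\leq Ce^{\delta|\chi-\chi'|}U(\chi)$ for all $\chi,\chi'$. The argument that led to (\ref{key}) gives $\omega(u')\leq Ce^{-(\nu-\alpha)(u-u')}\omega(u)$ for $u'\leq u$, so $\Omega\leq C\omega$. By (\ref{half}), the logarithmic derivatives of $y$ and $\omega$ are bounded. Keeping only the interval $[u,u+1]$ in the average, we find $\bar y(u+1)\geq c\,y(u)$. Thus $y\leq C$, that is,
\begin{equation}\label{ybound}
(\varrho/r)^{2n}\leq Ce^{\gamma\chi}U(\chi).
\end{equation}
At $r=\ell$, where $\chi$ is bounded, this gives $\varrho\leq C\ell$. With (\ref{ell}) we obtain
\begin{equation}\label{ell2}
\ell\asymp\max(r_h,\varrho).
\end{equation}

Now consider the region $r_h\leq r\leq\theta\varrho$, with $\theta$ small, if it is not empty. The right side of (\ref{ybound}) is bounded for $\chi\leq0$ and is at most $Ce^{(\gamma+\lambda_*)\chi}$ for $\chi\geq0$. Hence $\chi\geq c\ln(\varrho/r)$ in this region. By (\ref{asym}), $\lambda=\delta+O((r/\varrho)^\zeta)$ for some $\zeta>0$. The same holds for $\bar\lambda$, which is an average over smaller radii.

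Because $\gamma\delta>2$, we may decrease $\theta$ so that (\ref{psi}) gives $\dot y/y\geq c$ throughout the region. After decreasing $\zeta$ we then have $\bar y\leq y\leq C(r/\varrho)^\zeta$. It follows that $\psi=n\delta+O((r/\varrho)^\zeta)$, and
\begin{equation}\label{NU}
\frac{d}{du}\ln(NU)=\frac{\psi^2}{2n}-\lambda\psi=-\alpha+O\big((r/\varrho)^\zeta\big).
\end{equation}
The integral of the error term over the region is bounded.

At $r=\ell$ we have $NU\asymp1$. By (\ref{half}) and (\ref{ell2}), the same is true at $r=\max(r_h,\theta\varrho)$. Integrating (\ref{NU}) from there to the horizon and using (\ref{T0}), we arrive at
\begin{equation}\label{Tsharp}
T_0\asymp r_h\,\max\left(1,\frac{\varrho}{r_h}\right)^{\alpha}.
\end{equation}
This shows in particular that the exponent in (\ref{Tup}) is optimal.

Fix $Q\neq0$ and $J$. By (\ref{ell2}), $H\geq c\varrho^\nu$, so
\begin{equation}
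|J|\geq c\,|Q|^{\nu/n}\,\frac{|\sinh\eta|}{(\cosh\eta)^{1/n}} .
\end{equation}
Since $n\geq2$, this bounds $\eta$ independently of the temperature. Thus $\varrho$ is bounded above and below, and $T\asymp T_0$.

If $\alpha\geq1$, then (\ref{Tsharp}) gives $T_0\geq c\varrho$. There is no string below some temperature $T_{\min}>0$, and $W=0$ there. If $\alpha>1$, then (\ref{Tsharp}) also shows that $T\to\infty$ both as $r_h\to0$ and as $r_h\to\infty$. Criterion (\ref{crit}) then holds on every compact range of temperatures. Hence $W$ is independent of $\tau$, and it vanishes for all $\tau$.

Charged strings do exist in these theories. Equations (\ref{eom}) are invariant under a scaling that multiplies $(r_h,T,Q,J)$ by $(\Lambda,\Lambda,\Lambda^n,\Lambda^\nu)$. High temperature at fixed $(Q,J)$ is therefore equivalent to small $(Q,J)$ at $T=1$. By (\ref{main}), $\Psi$ has degree $+1$ on a small neighborhood of the neutral static strings, and this degree persists for small $(Q,J)$. So one charged string lies in that neighborhood. When the total degree is zero, another lies outside it. We have proved (c):

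\medskip
\noindent\emph{Let $U$ be admissible and asymptotically exponential with rate $\delta$, where $\delta^2\geq2/n$, and let $Z=e^{\gamma\chi}$ satisfy (\ref{gamma}). Neutral strings have $W=+1$. For every $Q\neq0$ and every $J$, strings exist at all high temperatures, but none exists below some $T_{\min}>0$. If $\delta^2>2/n$, then}
\begin{equation}
W=0\qquad\text{\emph{for all $\tau>0$,}}
\end{equation}
\emph{and there are at least two strings at every sufficiently high temperature.}
\medskip

Such potentials exist for every $\delta$ with $2/n\leq\delta^2<2\nu/n$. By (\ref{Ydelta}), one may take $U=n\nu+u_0\sigma$ with $0<u_0<n(\nu-\alpha)$. A four-dimensional example is
\begin{equation}
U=6+\sinh^2\!\big(\chi/\sqrt2\big),\qquad Z=e^{5\chi}.
\end{equation}
Here $\delta=\lambda_*=\sqrt2$, $\alpha=2$ and $m^2=-1$, and (\ref{gamma}) holds. In this theory any nonzero charge, however small, changes $W$ from $+1$ to $0$.

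\section{Conclusion}

We have shown that the $\phi$-mapping and residue methods agree at zeros of every order, once the sign of the residue is replaced by the signature of the matrix (\ref{K}). This resolves the discrepancy found in \cite{Silva} for the Reissner--Nordstr\"om black hole and gives the correct winding number at critical points.

For black strings, the universality suggested in \cite{Silva} holds for a large class of theories, with any rotation and in any dimension $D\geq4$. It is not, however, a consequence of cylindrical symmetry and AdS asymptotics alone. For an admissible one-scalar potential that is asymptotically exponential, the result is an equivalence. The topological number is $+1$ for all charges, temperatures and admissible gauge couplings if and only if
\begin{equation}
\delta^2<\frac{2}{D-2}.
\end{equation}
The sufficiency of this condition holds for any number of scalars and vectors. Its origin is the bound (\ref{Tup}), which forces a shrinking string to become cold when $\alpha<1$. For $\alpha>1$, the charge can drive the scalar far up the potential, and a shrinking string then becomes hot.

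Our proof does not cover $D=3$, charged scalars, strings that are anisotropic in their rest frame, or boundary conditions with slow scalar fall-off. It also excludes potentials that satisfy the positive energy condition only marginally, as can happen in gauged supergravity. Above the threshold we have not determined the full set of gauge couplings for which $W=0$. These cases remain open.

\end{document}
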